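\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}
\newcommand{\Que}{\mathbf{Q}}
\newcommand{\Zee}{\mathbf{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\gothp}{\mathfrak{p}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title[Eventual stability and intermediate reduction]
{Eventual stability of polynomials with intermediate reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an indecomposable polynomial of degree $d$ over a number
field~$K$, and suppose that $f$ has both a repelling and a non-repelling
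cycle at some prime of residue characteristic larger than $d$.
We prove that for every non-periodic $a\in K$, the number of irreducible
factors of $f^n(x)-a$ is bounded independently of $n$, as conjectured by
Jones and Levy.
This follows from a form of Hilbert's irreducibility theorem for the
iterated preimages of $a$. For decomposable $f$ with such a prime, the same
theorem shows that the degrees of these preimages grow exponentially.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

\noindent
It is a classical fact of Kummer theory that if a non-zero element $a$ of a
number field~$K$ is not a root of unity, then the polynomials $x^{d^n}-a$
have a bounded number of irreducible factors in $K[x]$.
In the 1980s, Odoni \cite{Odoni} began the study of the fields that one
obtains on replacing $x^d$ by an arbitrary polynomial $f\in K[x]$ of degree
$d\ge2$. They are generated by the \emph{iterated preimages} of $a$, i.e.,
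by the roots of the polynomials $f^n(x)-a$, with $f^n$ the $n$-th iterate
of $f$. In the absence of a group law, even the degrees of these fields are
hard to determine.

The pair $(f,a)$ is called \emph{eventually stable} if the number of
irreducible factors of $f^n(x)-a$ in $K[x]$, counted with multiplicity, is
bounded independently of $n$.
This fails if $a$ is periodic under $f$, and Jones and Levy
\cite[Conjecture 1.2]{JL} conjectured that it holds for all other $a$,
also for rational functions $f$.
Tucker and Zhu \cite{TZ} recently observed that one has to exclude
certain power maps, such as $x^6$ with $a=-1$.
For $a$ with an infinite forward orbit, the conjecture would follow from the
dynamical Lehmer conjecture \cite{Sookdeo}.

Outside the maps coming from algebraic groups, the main result that applies
to \emph{all} non-periodic base points is \cite[Theorem 1.3]{JL}.
It requires a prime of good reduction at which $f$ reduces to a power of
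Frobenius composed with a M\"obius transformation, so $d$ has to be a prime
power. Further results, such as those in \cite{DHJ, GJ, HJM, Ingram} and
\cite[Theorem 1.7]{JL}, deal with special families of maps, or with base
points that are in special position at some prime.
Most of them are based on a variant of Eisenstein's criterion.

In this paper, we use a prime of \emph{bad} reduction, and impose no local
condition on $a$.
Let $\gothp$ be a finite prime of $K$, and fix an extension of $\gothp$ to
$\Kbar$. We say that $f$ has \emph{intermediate reduction} at $\gothp$ if
some iterate $f^\kappa$ is affinely conjugate over $\Kbar$ to a polynomial
with $\gothp$-integral coefficients whose reduction has a degree $\delta$
satisfying
\begin{equation}
\label{eq:delta}
1<\delta<d^\kappa.
\end{equation}
As usual, $f$ is \emph{indecomposable} if it is not a composition of two
polynomials in $\Kbar[x]$ of degree at least 2.

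\begin{theorem}
\label{thm:main}
Let $K$ be a number field, and $f\in K[x]$ an indecomposable polynomial of
degree $d$ that has intermediate reduction at a prime of residue
characteristic $p>d$.
Then $(f,a)$ is eventually stable for every $a\in K$ that is not periodic
under~$f$.
\end{theorem}

\noindent
The hypothesis has a simple dynamical meaning.
By Proposition \ref{prop:cycles}, the reduction at $\gothp$ is intermediate
unless it is potentially good or all cycles of $f$ in $\Kbar$ are
$\gothp$-adically repelling.
It is therefore enough to have one cycle whose multiplier is
$\gothp$-integral and one whose multiplier is not.
If $f$ has a periodic critical point or a parabolic cycle, then every prime
at which the reduction is not potentially good is of intermediate reduction.

Theorem \ref{thm:main} is a consequence of a statement on Galois groups in
which $f$ need not be indecomposable.
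Let $G$ be the \emph{monodromy group} of $f$, the Galois group of $f(x)-t$
over $\Kbar(t)$. For every $\beta$ that is not a critical value of $f$, we
may view $G$ as a transitive group of permutations of the roots of
$f(x)-\beta$.

\begin{theorem}
\label{thm:galois}
Let $f\in K[x]$ be a polynomial of degree $d$ that has intermediate
reduction at a prime of residue characteristic $p>d$, and let $a\in K$.
Then for all but finitely many iterated preimages $\beta$ of $a$, the Galois
group of $f(x)-\beta$ over $K(\beta)$ contains a non-trivial normal subgroup
of $G$.
\end{theorem}

\noindent
The proof has three steps.
The first, in Section \ref{S:local}, is local.
A backward orbit that approaches the unit disc from outside generates more
and more tame ramification. This yields small $\gothp$-adic discs over which
inertia permutes the fibers of $f$ in a prescribed way, provided that the
point below the fiber is not yet too ramified.

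In Section \ref{S:distribution}, we show that the conjugates of an iterated
preimage visit such discs with the expected frequency.
Equidistribution of points of small canonical height is due to Baker and
Rumely \cite{BR}, Chambert-Loir \cite{CL}, and Favre and Rivera-Letelier
\cite{FRL}, the last with an error term.
We need a version on the Galois closure of $f$, and we need the visits to be
nearly \emph{independent} of arbitrary conditions on the primes of a
subfield. We prove this directly, using an auxiliary polynomial.

The third step, in Section \ref{S:growth}, controls the ramification that
has been acquired earlier in the backward orbit.
Here the difficulty is that we have no useful lower bound for the degrees to
start with. We get around it by counting only those steps at which the
global degree increases, as these are the only steps at which a local degree
can increase.
Section \ref{S:consequences} contains the dynamical description of our
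hypothesis and some consequences, and indicates the cases that remain open.

\section{Structure of the local preimages}
\label{S:local}

\noindent
Let $f$, $a$ and $\gothp$ be as in Theorem \ref{thm:galois}.
We embed $\Kbar$ in an algebraic closure $\Kbar_\gothp$ of the completion
$K_\gothp$, with absolute value $|\cdot|$.
In proving the theorem, we may replace $K$ by a finite extension and make an
affine change of coordinate. So we assume that $g=f^\kappa$ itself has
$\gothp$-integral coefficients, with reduction of degree $\delta$ as in
\eqref{eq:delta}. As $\delta\ge2$, there is a $\gothp$-integral fixed point
of $g$, and we may assume $g(0)=0$.

Let $Y\subset\mathbf{A}^d$ be the irreducible curve over $\Kbar$ whose
generic point $(x_1,\ldots,x_d)$ is an ordering of the roots of $f(x)-t$.
We assume that $Y$ is defined over $K$.
The group $G$ acts on $Y$ from the right by permuting the coordinates.
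For $Q\in Y$ and $r\ge1$, we write $f^r(Q)$ for the common value of $f^r$ on
the coordinates of $Q$.
If $y$ is not a critical value of $f$, the points $Q\in Y$ with $f(Q)=y$ are
orderings of the roots of $f(x)-y$, and $G$ permutes them simply
transitively.

We put $\Gamma=\Gal(\Kbar_\gothp/K_\gothp)$, and choose a uniformizer $\pi$
of $K_\gothp$.
From now on, all constants, including those implied by $O$, $o$ and $\ll$,
depend only on the data fixed so far.

For every place $v$ of $K$ there is $R_v\ge\max(1,|a|_v)$ such that
$|x|_v>R_v$ implies $|f(x)|_v>|x|_v$, and we can take $R_v=1$ for almost all
$v$. The iterated preimages of $a$ are bounded by $R_v$ at $v$.
Hence there is an integer $A\ge2$ such that for every iterated preimage
$\beta$ of $a$,
\begin{equation}
\label{eq:A}
A\beta\text{ is integral, and all complex conjugates of $\beta$ have modulus
at most $A$.}
\end{equation}
We take $R=R_\gothp$ in $|K_\gothp^*|$, and put
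$$
R'=R/|\pi|,\qquad W=\{t\in\Kbar_\gothp: |t|\le R'\}.
$$

We use the discs in the successive preimages of $W$, as is customary for
non-archimedean polynomials \cite{Kiwi, Trucco}; for the basic facts on
discs, see \cite[Chapter~3]{Benedetto}.
The set $f^{-r}(W)$ is a finite disjoint union of closed discs, the discs of
\emph{level}~$r$, each of which is mapped onto $W$ by $f^r$ with a
well-defined degree.
A disc of level $r+1$ is contained in a disc of level $r$, and is mapped by
$f$ onto a disc of level~$r$.
As we have $p>d$, a disc on which $f$ has degree $e$ contains $e-1$ critical
points, counted with multiplicity. In particular, $f$ is injective on a disc
without critical points.

A \emph{block} of level $r\ge1$ is a non-empty set of the form
$Y(\Kbar_\gothp)\cap(D_1\times\cdots\times D_d)$, with all $D_i$ discs of
level $r$. The blocks of level $r$ partition the set of $Q\in Y$ with
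$f^r(Q)\in W$, and they are permuted by $\Gamma$ and by $G$.
If we write $t=f^r(x_1)$, then $K[Y]$ is a free $K[t]$-module of rank
$$
\Delta=\#G\cdot d^{r-1}.
$$
Let $\Tcal$ be the Tate algebra of power series in $t$ that converge on $W$.
It is a principal ideal domain.
Over a suitable finite extension of $K_\gothp$, the blocks are open and
closed in the affinoid with algebra $K[Y]\otimes_{K[t]}\Tcal$.
A union $V$ of blocks therefore corresponds to a direct factor of this
algebra, which is free over $\Tcal$, and defined over $K_\gothp$ if $V$ is
$\Gamma$-stable. We write its rank as $\mu(V)\Delta$, and call $\mu(V)$ the
\emph{mass} of $V$.

Thus, $\mu(V)$ is the proportion of the points in a fiber of $f^r$ over $W$
that lie in~$V$, counted with multiplicity.
We get the same proportion for the fibers of $f^{r'}$ with $r'\ge r$, as
these are unions of fibers of $f^r$ over $W$.
A union $U$ of discs of level $r$ is identified with the union of blocks
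defined by $x_1\in U$. Its mass is the proportion of the roots of $f^r$ that
lie in $U$.
Counting fiber by fiber, we find
\begin{equation}
\label{eq:product}
\mu(V\cap f^{-i}(U))=\mu(V)\,\mu(U)\qquad(i\ge r)
\end{equation}
for a union $V$ of blocks of level $r$ and a union $U$ of discs of any one
level.

To measure ramification, we use the Galois extensions
$$
F_k=K_\gothp^{\mathrm{ur}}\bigl(\pi^{1/(d!)^k}\bigr)\qquad(k\ge1)
$$
of $K_\gothp$. A field that is obtained from $K_\gothp$ by at most $k$
successive extensions of degree at most $d$ has degree dividing $(d!)^k$.
It is tamely ramified, and contained in $F_k$.
In particular, every disc of level $k$ meets $F_k$, as it contains a root
of $f^k$.

\begin{lemma}
\label{lemma:lift}
Let $D$ be a disc that meets $F_k$ and contains no critical point of $f$.
If $x\in D$ satisfies $f(x)\in F_k$, then we have $x\in F_k$.
\end{lemma}
\begin{proof}
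Every $\tau\in\Gal(\Kbar_\gothp/F_k)$ maps $D$ to itself and fixes $f(x)$.
As $f$ is injective on $D$, it fixes $x$.
\end{proof}

\noindent
The two inequalities in \eqref{eq:delta} are needed only for the next lemma.

\begin{lemma}
\label{lemma:chain}
There exist an integer $r_0\ge1$ and, for $i\ge0$, discs $B_i$ of level
$r_0+i$ with $f(B_{i+1})=B_i$, such that the following hold.
\begin{enumerate}
\item There is more than one disc of level $r_0$.
\item No $B_i$ contains a critical value of $f$.
\item For $k\ge r_0$ there is a least index $j=j(k)$ with
$B_j\cap F_k=\emptyset$, and it satisfies $1\le j\ll k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closed unit disc is mapped to itself by $g$. Its points have bounded
orbits, so it is contained in a disc of level $r$ for every $r$.
Let $\rho_r\ge1$ be the radius of that disc.
As $g$ maps the disc $|x|\le\rho$ onto a disc around 0 of radius at least
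$\rho^\delta$, we have $\rho_{r+\kappa}^\delta\le\rho_r$.
Hence $\rho_r$ tends to 1.

For the same reason, every $y$ with $|y|>1$ has a preimage $x$ under $g$
with $1<|x|\le|y|^{1/\delta}$.
By $\delta<d^\kappa$, there is a root $z_0$ of $g$ with $|z_0|>1$.
We obtain points $z_0,z_1,\ldots$ with bounded orbits that satisfy
$f(z_{i+1})=z_i$ and
$$
1<|z_{(i+1)\kappa}|\le|z_{i\kappa}|^{1/\delta}.
$$
After discarding a multiple of $\kappa$ initial terms, we may assume that
the annulus $1<|x|\le|z_0|$ contains none of the finitely many points
$f^i(c)$ with $c$ a critical value of $f$ and $0\le i<\kappa$.

Choose $r_0\ge1$ with $\rho_{r_0}<|z_0|$, and let $B_i$ be the disc of level
$r_0+i$ containing $z_i$. Then $B_0$ does not contain 0, which proves (1).
By $g(0)=0$, no $B_{i\kappa}$ contains 0, so we have $|x|=|z_{i\kappa}|$ for
all $x\in B_{i\kappa}$. Thus all $B_{i\kappa}$ lie in the annulus, and (2)
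follows.
Finally, $B_0$ meets $F_k$ for $k\ge r_0$, whereas $B_{i\kappa}$ is disjoint
from $F_k$ as soon as we have
$\delta^{-i}\log|z_0|<(d!)^{-k}\log|\pi|^{-1}$. This yields (3).
\end{proof}

\noindent
By (1), every disc of level $r_0$ has mass at most $1-d^{-r_0}$.
A disc $D$ of level $r$ is contained in an intersection of sets
$f^{-ir_0}(D_i)$, with $D_i$ of level $r_0$ and
$0\le i<\lfloor r/r_0\rfloor$.
It follows from \eqref{eq:product} that there is $c>0$ with
\begin{equation}
\label{eq:decay}
\mu(D)\ll e^{-cr}\qquad\text{for all discs $D$ of level $r$.}
\end{equation}
We let $Z_r$ be the union of the discs of level $r$ that contain a critical
point of $f$. It is $\Gamma$-stable, contains $Z_{r+1}$, and consists of
fewer than $d$ discs, so we have $\mu(Z_r)\ll e^{-cr}$.

At the point where the chain of discs $B_i$ leaves $F_k$, we find a
non-trivial element of $G$ coming from inertia.

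\begin{lemma}
\label{lemma:inertia}
For $k\ge r_0$ and $j=j(k)$, there exist an element
$\gamma_k\in G\setminus\{1\}$ and a non-empty $\Gamma$-stable union $V_k$ of
blocks of level $r_0+j$ such that every $Q\in V_k$ with $f^j(Q)\in F_k$ is
$\Gamma$-conjugate to $Q\gamma_k$.
\end{lemma}
\begin{proof}
Pick $Q_0\in Y$ with $f(Q_0)\in B_{j-1}\cap F_k$.
One of its coordinates lies in $B_j$, and therefore outside $F_k$.
So there is $\tau\in\Gal(\Kbar_\gothp/F_k)$ with $\tau Q_0\ne Q_0$, and we
have $\tau Q_0=Q_0\gamma_k$ for some $\gamma_k\in G\setminus\{1\}$.
The block $V$ of level $r_0+j$ that contains $Q_0$ satisfies
$\tau V=V\gamma_k$. We let $V_k$ be the union of its $\Gamma$-conjugates.

As $F_k$ is Galois over $K_\gothp$, and the actions of $\Gamma$ and $G$
commute, it suffices to consider $Q\in V$.
We have $f^i(Q)\in B_{j-i}$ for $1\le i\le j$.
The discs $B_1,\ldots,B_{j-1}$ meet $F_k$ and contain no critical points,
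so $f^j(Q)\in F_k$ implies $f(Q)\in F_k$ by Lemma \ref{lemma:lift}.
Now $\tau Q$ and $Q\gamma_k$ lie in the same block, above the same point of
$B_{j-1}$. As $B_{j-1}$ contains no critical value, $f$ is injective on each
of the discs defining this block, and we find $\tau Q=Q\gamma_k$.
\end{proof}

\section{Distribution of the conjugates}
\label{S:distribution}

\noindent
Let $\beta_0=a,\beta_1,\beta_2,\ldots$ be a \emph{backward orbit} of $a$,
so we have $f(\beta_n)=\beta_{n-1}$ for $n\ge1$.
All estimates will be uniform in the choice of this orbit. We put
$$
L_n=K(\beta_n),\qquad N_n=[L_n:K],
$$
and call $n\ge1$ a \emph{jump} if the inclusion $L_{n-1}\subset L_n$ is
strict. If there are $b$ jumps up to $n$, we have $2^b\le N_n\le d^b$.
The root discriminant $\rd(L_n)$ is then small in terms of the degree.

\begin{lemma}
\label{lemma:rd}
We have $\log\rd(L_n)\ll 1+\log N_n$.
\end{lemma}
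\begin{proof}
At a jump of degree $e\le d$, the discriminant of $L_n$ over $L_{n-1}$
divides that of the minimal polynomial of $A\beta_n$.
By \eqref{eq:A}, the complex conjugates of the latter discriminant have
modulus at most $(2A^2)^{e(e-1)}$.
So each jump multiplies the root discriminant by at most $(2A^2)^{d-1}$.
\end{proof}

\noindent
We write $\Pr$ for the Haar probability measure on $\Gal(\Kbar/K)$, and
$\sigma$ for a random element of this group.
As $\Kbar$ is embedded in $\Kbar_\gothp$, this makes $\sigma\beta_n$ into a
random point of $\Kbar_\gothp$.

\begin{proposition}
\label{prop:independence}
There is a constant $C>1$ with the following property.
Let $0\le m\le n$, and let $P\in Y(\Kbar)$ have first coordinate $\beta_n$.
Then for every $\Gamma$-stable subset $E\subset\Kbar_\gothp$ and every
$\Gamma$-stable union $V$ of blocks of level $r\ge1$, we have
$$
\bigl|\Pr(\sigma\beta_m\in E,\ \sigma P\in V)
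-\Pr(\sigma\beta_m\in E)\,\mu(V)\bigr|
\le C^r\,\frac{1+\log N_m}{(N_n/N_m)^{1/4}}.
$$
\end{proposition}
\begin{proof}
Write $L=L_m$ and $\nu=N_n/N_m$, and put
$$
\omega=\Pr(\sigma\beta_m\in E),\qquad
\omega'=\Pr(\sigma\beta_m\in E,\ \sigma P\in V).
$$
Let $t=f^r(x_1)$ and $\Delta$ be as in Section \ref{S:local}.
For $C$ large, the estimate is trivial unless we have
$\nu^{1/3}>2\Delta d^r$, so we assume this.
Then we have $d^{n-m}\ge\nu>d^r$, and $t(P)=\beta_{n-r}$ has degree at least
$\nu/d^r$ over $L$.
Every conjugate of $P$ lies in a block of level $r$.
It therefore suffices to bound $\omega'-\omega\mu(V)$ from above, as the
lower bound follows by applying this to the complementary union of blocks.
We may assume that $V$ is non-empty.

We first set up a space of auxiliary polynomials.
Choose integers $e_i\in[0,\Delta^2]$ for which $z=\sum_i e_ix_i$ generates
$\Kbar(Y)$ over $\Kbar(t)$; this only requires avoiding fewer than
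$\Delta^2$ hyperplanes.
The characteristic polynomial $\Phi\in K[t][X]$ of $z$ is monic of degree
$\Delta$ in $X$, and irreducible over $\Kbar(t)$.
Its roots are $O(|t|^{1/d^r})$ at infinity, so its degree in $t$ is at most
$\Delta$.
Let $M=d^\ell$ be the largest power of $d$ not exceeding $\nu^{2/3}$.
For $0\le i<M$ with expansion $i=\sum_{u<\ell}i_ud^u$ in base $d$, the
polynomial
$$
\varphi_i(t)=\prod_{0\le u<\ell}f^u(t)^{i_u}
$$
has degree $i$. From $M<\nu/d^r\le d^{n-r}$ we get $\ell<n-r$, so
$\varphi_i(\beta_{n-r})$ is a product of at most $d\ell$ iterated preimages
of $a$. We consider the polynomials
\begin{equation}
\label{eq:aux}
h=\sum_{0\le i<M}\ \sum_{0\le u<\Delta}a_{iu}\,\varphi_i(t)X^u,
\qquad a_{iu}\in\Ocal_L,
\end{equation}
and write $h(P)$ for $h(t(P),z(P))$.
If the $a_{iu}$ are not all zero, then we have $h(P)\ne0$.
Indeed, the resultant of $\Phi$ and $h$ with respect to $X$ is a non-zero
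element of $L[t]$ of degree at most $\Delta M+\Delta^2<\nu/d^r$, so it does
not vanish at $\beta_{n-r}$.

Next, we impose congruences that make $h$ small on $V$.
Let $\Phi_V\in\Tcal[X]$ be the characteristic polynomial of $z$ on the direct
factor belonging to $V$. It is defined over~$K_\gothp$ and monic of degree
$\Delta_V=\mu(V)\Delta$, and $\Phi_V(t,z)$ vanishes on $V$.
For $u<\Delta$, we write
$$
X^u\equiv\sum_{0\le l<\Delta_V}c_{ul}(t)X^l \pmod{\Phi_V}.
$$
For $t\in W$, the roots of $\Phi_V(t,X)$ lie in $W$, and $c_{ul}(t)$ is a
polynomial in these roots with integer coefficients and of degree at most $u$.
Hence $c_{ul}$ is bounded by $R'^\Delta$ on~$W$.
Put $T=\lceil\nu^{1/3}\rceil$, and let $T'$ be the least integer with
$$
R'^{\,d\ell+2\Delta}\,|\pi|^{T'}\le|\pi|^T,
$$
so we have $T'=T+O(\ell+\Delta)$.
Let $\tilde c_{ul}$ be the sum of the terms of degree less than $T'$ of the
power series $c_{ul}$. For $|t|\le R=R'|\pi|$, we have
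$|c_{ul}(t)-\tilde c_{ul}(t)|\le R'^\Delta|\pi|^{T'}$.
The polynomials
$$
\psi_{iu}=\varphi_i(t)\sum_{0\le l<\Delta_V}\tilde c_{ul}(t)X^l
\in K_\gothp[t,X]
$$
span a free module $\Lambda$ of rank at most $\Delta_V(M+T')$ over the
valuation ring of $K_\gothp$.
At a point $\sigma P\in V$ we have $|t|\le R$, $|\varphi_i(t)|\le R^{d\ell}$
and $|z|\le R'$. So at such a point, all elements of $\pi^{T'}\Lambda$ and
all differences $\varphi_iX^u-\psi_{iu}$ have absolute value at
most~$|\pi|^T$.

As $E$ is $\Gamma$-stable, the condition $\sigma\beta_m\in E$ means that the
prime $w\mid\gothp$ of $L$ induced by $\sigma$ belongs to a certain set $S$,
and we have $\sum_{w\in S}[L_w:K_\gothp]=\omega[L:K]$.
With $\Ocal_w$ the valuation ring of $L_w$, we require
\begin{equation}
\label{eq:congruence}
\sum_{i,u}a_{iu}\otimes\psi_{iu}\in\pi^{T'}(\Ocal_w\otimes\Lambda)
\qquad\text{for all }w\in S.
\end{equation}
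By what we have just seen, this gives $|\sigma(h(P))|\le|\pi|^T$ for a set
of $\sigma$ of probability at least $\omega'$.

If $q$ is the norm of $\gothp$, the conditions \eqref{eq:congruence} define
a subgroup of $\Ocal_L^{M\Delta}$ of index at most
$q^{T'\Delta_V(M+T')\omega[L:K]}$. Put $\lambda=(\log q)/[K:\Que]$.
By Minkowski's convex body theorem, the subgroup contains a non-zero vector
$(a_{iu})$ all of whose complex conjugate coordinates have modulus at most
$H$, where
$$
\log H=\tfrac12\log\rd(L)+\lambda\,\omega\mu(V)\,T'(1+T'/M).
$$
For the corresponding polynomial \eqref{eq:aux}, it follows from
\eqref{eq:A} that $\xi=A^{d\ell+\Delta}h(P)$ is a non-zero algebraic
integer whose complex conjugates have modulus at most
$$
H'=M\Delta\, H\,A^{2(d\ell+\Delta)}(d\Delta^2)^\Delta.
$$
The norm of $\xi$ from $K(\xi)$ to $\Que$ is at most $H'^{[K(\xi):\Que]}$
and at least $q^{T\omega'[K(\xi):K]}$ in absolute value.
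This yields $\lambda T\omega'\le\log H'$, and by Lemma \ref{lemma:rd} we
obtain
$$
\omega'\le\omega\mu(V)\,\frac{T'}{T}\Bigl(1+\frac{T'}{M}\Bigr)
+O\Bigl(\frac{\log N_m+\ell+\Delta^2}{T}\Bigr).
$$
We have $\ell\ll\log\nu$ and $\Delta<\nu^{1/3}$, hence
$T'/M\ll\nu^{-1/3}$. We conclude that $\omega'-\omega\mu(V)$ is at most
$O(\Delta^2(1+\log N_m)\nu^{-1/4})$, which is a bound of the required form.
\end{proof}

\section{Growth of the preimage fields}
\label{S:growth}

\noindent
In view of Lemma \ref{lemma:inertia}, we want to find a conjugate $\sigma P$
that lies in $V_k$ and for which $\sigma\beta_{n-j}$ is still in $F_k$.
Let $n_1<n_2<\cdots$ be the jumps of our backward orbit, and suppose that
there are at least $b$ of them, with $b$ large.
Asymptotic notation refers to $b\to\infty$. We put
$$
k=\lceil(\log b)^2\rceil,\qquad s=\lceil b^{1/4}\rceil,\qquad m=n_{b-s},
$$
and let $\Omega_n$ be the event $\sigma\beta_n\notin F_k$.
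We have $\Omega_{n-1}\subset\Omega_n$, with equality unless $n$ is a jump.
For $n\ge k$, the point $\sigma\beta_n$ lies in a disc of level $k$.
This disc meets $F_k$, so Lemma~\ref{lemma:lift} gives
\begin{equation}
\label{eq:exit}
\Omega_n\setminus\Omega_{n-1}\subset\{\sigma:\sigma\beta_n\in Z_k\}.
\end{equation}

We call a quantity \emph{negligible} if it is $O(\exp(-b^{1/5}))$.
For $P$ and $V$ as in Proposition \ref{prop:independence}, that proposition
yields the following two approximations, both with a negligible error:
\begin{align}
\label{eq:one}
\Pr(\sigma P\in V)&\approx\mu(V)
&&\text{for $n\ge m$ and $r\ll b^{3/4}$;}\\
\label{eq:two}
\Pr(\Omega_m,\ \sigma P\in V)&\approx\Pr(\Omega_m)\,\mu(V)
&&\text{for $n\ge n_b$ and $r\le k^2$.}
\end{align}
For the first, we apply it to the pair of indices $0$ and $n$, and use
$N_n\ge2^{b-s}$.
For the second, we take for $E$ the complement of $F_k$, and use
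$N_n/N_m\ge2^s$ and $\log N_m\ll b$.

\begin{lemma}
\label{lemma:rare}
We have $\Pr(\Omega_{n_b})\ll b^{-2}$.
\end{lemma}
\begin{proof}
The field $K_\gothp(\sigma\beta_{n_k})$ is obtained by at most $k$
successive extensions of degree at most $d$, so $\Omega_{n_k}$ is empty.
Fix $\varepsilon\in(0,1)$ with $C^\varepsilon<2^{1/4}$, and put
$r=\lfloor\varepsilon k\rfloor$.
For a jump $n=n_i$ with $k<i\le b$, we have $N_n\ge2^k$.
By \eqref{eq:exit} and Proposition~\ref{prop:independence}, we find
$$
\Pr(\Omega_n\setminus\Omega_{n-1})\le\Pr(\sigma\beta_n\in Z_r)
\le\mu(Z_r)+C^r2^{-k/4}\ll e^{-c'k}
$$
for some constant $c'>0$. There are fewer than $b$ such jumps, and we have
$be^{-c'k}\ll b^{-2}$.
\end{proof}

\noindent
The estimate \eqref{eq:two} separates $\sigma P$ from everything that
happened up to step $m$.
To reach the later steps by means of \eqref{eq:one}, we need to know that
the jumps are not too far apart.

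\begin{lemma}
\label{lemma:gaps}
If $b$ is sufficiently large, then the jump $n_{b+1}$ exists, and we have
$n_{b+1}-n_b\le\sqrt b$.
\end{lemma}
\begin{proof}
Put $r=k^2$. Let $U$ be the union of the discs of level $r$ that are
disjoint from $F_k$, and $u=\mu(U)$ its mass.
The set $U$ is $\Gamma$-stable, and it contains all discs of level $r$
inside the disc $B_{j(k)}$ of Lemma \ref{lemma:chain}.
This gives $u\ge e^{-O(k)}$, so $\mu(Z_r)$ and all negligible quantities are
$o(u)$.
As $\sigma\beta_{n_b}\in U$ implies $\sigma\in\Omega_{n_b}$, we also have
$u\ll b^{-2}$, by \eqref{eq:one} and Lemma \ref{lemma:rare}.

Put $n=n_b+4sr$, and suppose that there is no jump in the interval
$(n_b,n]$. Let $\Acal$ be the event that we have $\sigma\beta_{n-ir}\in U$
for some $i$ with $0\le i<4s$.
This says that $\sigma\beta_n$ lies in a certain $\Gamma$-stable union of
discs of level $4sr$.
By \eqref{eq:product} and \eqref{eq:one}, and as $su$ tends to 0, we have
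\begin{equation}
\label{eq:four}
\Pr(\Acal)=1-(1-u)^{4s}+o(u)=(4+o(1))su.
\end{equation}

On the other hand, $\Acal$ is contained in $\Omega_n=\Omega_{n_b}$.
Applying \eqref{eq:two} to each of the indices $n-ir$, we get
$$
\Pr(\Acal\cap\Omega_m)\le4s\bigl(u\Pr(\Omega_m)+o(u)\bigr)=o(su).
$$
For $\sigma\in\Omega_{n_b}\setminus\Omega_m$, the conjugate orbit leaves
$F_k$ at one of the $s$ jumps $n_i$ with $b-s<i\le b$.
As $n_i\ge r$, Lemma \ref{lemma:lift} shows that $\sigma\beta_{n_i}$ then
lies in $U\cup Z_r$. By \eqref{eq:one}, we obtain
$$
\Pr(\Omega_{n_b}\setminus\Omega_m)\le(1+o(1))su.
$$
The sum of these two bounds contradicts \eqref{eq:four} for large $b$.
Hence there is a jump in $(n_b,n]$, and it remains to note that we have
$4sr\le\sqrt b$ for large $b$.
\end{proof}

\begin{proposition}
\label{prop:conjugate}
Let $b$ be sufficiently large, and $n_b<n\le n_{b+1}$.
Then every $P\in Y(\Kbar)$ with first coordinate $\beta_n$ is conjugate over
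$K(\beta_{n-1})$ to $P\gamma_k$.
\end{proposition}
\begin{proof}
Let $j=j(k)$, and let $V=V_k$ be as in Lemma \ref{lemma:inertia}.
Its level is $r=r_0+j\ll k$, so we have $\mu(V)\ge e^{-O(k)}$, and a sum of
$b$ negligible quantities is $o(\mu(V))$.
Let $\Acal$ be the event $\sigma P\in V$.
By \eqref{eq:one}, \eqref{eq:two} and Lemma \ref{lemma:rare}, we have
$$
\Pr(\Acal)=(1+o(1))\mu(V),\qquad \Pr(\Acal\cap\Omega_m)=o(\mu(V)).
$$

Lemma \ref{lemma:gaps}, applied to $b-s,\ldots,b$, shows that we have
$n-m\le(s+1)\sqrt b\ll b^{3/4}$.
Consider an index $i$ with $m<i\le n-j$.
For $\sigma\in\Omega_i\setminus\Omega_{i-1}$, we have
$\sigma\beta_i\in Z_k$ by \eqref{eq:exit}, and therefore
$$
f^{n-i+r_0}(\sigma P)\in Z'=f^{r_0}(Z_k).
$$
The set $Z'$ is a $\Gamma$-stable union of fewer than $d$ discs of level
$k-r_0$, so \eqref{eq:decay} gives $\mu(Z')\ll e^{-ck}$.
As we have $n-i+r_0\ge r$, it follows from \eqref{eq:product} that
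$V\cap f^{-(n-i+r_0)}(Z')$ has mass $\mu(V)\mu(Z')$.
This set is a union of blocks of level $n-i+k\ll b^{3/4}$.
By \eqref{eq:one}, the probability of
$\Acal\cap(\Omega_i\setminus\Omega_{i-1})$ is at most $\mu(V)\mu(Z')$ plus a
negligible quantity. Summing over $i$, we arrive at
$$
\Pr(\Acal\cap\Omega_{n-j})=o(\mu(V)).
$$

For large $b$, there exists therefore $\sigma\in\Acal$ outside
$\Omega_{n-j}$. We then have $\sigma P\in V$ and
$f^j(\sigma P)=\sigma\beta_{n-j}\in F_k$.
By Lemma \ref{lemma:inertia}, the points $\sigma P$ and
$\sigma(P\gamma_k)$ are $\Gamma$-conjugate, so some element of
$\Gal(\Kbar/K)$ maps $P$ to $P\gamma_k$.
This element fixes $f(P)=f(P\gamma_k)=\beta_{n-1}$.
\end{proof}

\noindent
The element $\gamma_k$ is the same for all points $P$ above $\beta_{n-1}$,
and this is what produces a normal subgroup.

\medskip\noindent
\emph{Proof of Theorem \ref{thm:galois}.}
Let $b_0\ge1$ be such that Lemma \ref{lemma:gaps} and Proposition
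\ref{prop:conjugate} hold for all $b\ge b_0$ and all backward orbits of $a$.
By \eqref{eq:A}, only finitely many iterated preimages of $a$ have degree at
most $d^{b_0}$ over $K$.
Let $\beta$ be any other iterated preimage, with $f^{n-1}(\beta)=a$.
Its degree exceeds $d$, so it is not a critical value of~$f$.
The points $\beta_i=f^{n-1-i}(\beta)$ for $0\le i<n$ form the beginning of a
backward orbit, in which the number $b$ of jumps is at least $b_0$.
Let $\gamma=\gamma_k$ be the element belonging to this value of $b$.

Every $P\in Y(\Kbar)$ with $f(P)=\beta$ allows us to continue the orbit by
taking its first coordinate for $\beta_n$.
By Proposition \ref{prop:conjugate}, every such $P$ is conjugate to
$P\gamma$ over $K(\beta)$.
Fix one of these points $P_0$. The Galois group of $f(x)-\beta$ over
$K(\beta)$ is the subgroup of those $\eta\in G$ for which $P_0\eta$ is
conjugate to $P_0$.
For any $\eta\in G$, the points $P_0\eta$ and $P_0\eta\gamma$ are conjugate,
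hence so are $P_0$ and $P_0\eta\gamma\eta^{-1}$.
Thus the Galois group contains the normal closure of $\gamma\ne1$ in $G$.
\qed

\medskip\noindent
\emph{Proof of Theorem \ref{thm:main}.}
The monodromy group of an indecomposable polynomial is primitive
\cite{Ritt}, so its non-trivial normal subgroups are transitive.
By Theorem \ref{thm:galois}, the polynomial $f(x)-\beta$ is irreducible over
$K(\beta)$ for all but finitely many iterated preimages $\beta$ of $a$.
As $a$ is not periodic, the sets $f^{-n}(a)$ are pairwise disjoint, so for
large $n$ they contain no exceptional $\beta$.
If $h\in K[x]$ is an irreducible factor of $f^n(x)-a$ for such $n$, then
every root of $h(f(x))$ has degree $d\cdot\deg h$ over $K$, and $h(f(x))$ is
irreducible. Hence the number of irreducible factors of $f^n(x)-a$ is
eventually constant.
\qed

\section{Cycles and integral points}
\label{S:consequences}

\noindent
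Intermediate reduction can be recognized from the cycles of $f$.
Recall that a periodic point $x\in\Kbar$ of period $\kappa$ has
\emph{multiplier} $(f^\kappa)'(x)$, and that its cycle is \emph{repelling}
at $\gothp$ if the multiplier is not $\gothp$-integral.
The polynomial $f$ has \emph{potentially good reduction} at $\gothp$ if it is
affinely conjugate to a polynomial with $\gothp$-integral coefficients whose
reduction has degree $d$. In that case, no cycle is repelling.

\begin{proposition}
\label{prop:cycles}
A polynomial $f$ of degree $d\ge2$ has intermediate reduction at~$\gothp$ if
and only if it has a non-repelling cycle at $\gothp$ and does not have
potentially good reduction at $\gothp$.
In particular, this is the case if $f$ has both a repelling and a
non-repelling cycle at $\gothp$.
\end{proposition}
\begin{proof}
The set $\mathcal K\subset\Kbar_\gothp$ of points with bounded orbit is the
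same for all iterates of~$f$. It is a disc if $f$ has potentially good
reduction. Conversely, if $\mathcal K$ is the closed unit disc, then
$f^{-1}(\mathcal K)=\mathcal K$ shows that $f$ has integral coefficients and
reduction of degree $d$.

Suppose that $f$ has a non-repelling point of period $\kappa$, which we move
to 0. Then we have $f^\kappa=\sum_{i\ge1}c_ix^i$ with $|c_1|\le1$, and after
scaling the coordinate we may assume $\max_{i\ge2}|c_i|=1$.
The reduction of $f^\kappa$ now has degree $\delta\ge2$.
In the case $\delta=d^\kappa$, the set $\mathcal K$ is the closed unit disc,
and $f$ has potentially good reduction. Otherwise, the reduction is
intermediate.

If $f$ has intermediate reduction, then in the coordinate of Section
\ref{S:local}, the point 0 is periodic and non-repelling.
The first part of Lemma \ref{lemma:chain} was proved, without using $p>d$,
by exhibiting points 0 and $z_0$ of $\mathcal K$ in different discs of
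level $r_0$. So $\mathcal K$ is not a disc.
\end{proof}

\noindent
A cycle whose multiplier is an algebraic integer is non-repelling at all
primes. This applies to superattracting and to parabolic cycles.

\begin{corollary}
\label{cor:integral}
Let $f\in K[x]$ be indecomposable of degree $d\ge2$, with a cycle whose
multiplier is an algebraic integer.
Then either $f$ has potentially good reduction at all primes of residue
characteristic larger than $d$, or $(f,a)$ is eventually stable for all
non-periodic $a\in K$.
\qed
\end{corollary}

\noindent
For instance, every cubic polynomial with a fixed critical point is
conjugate to one of the form $x^3+\alpha x^2$, and for $\alpha\ne0$ also to
$\alpha^{-2}x^3+x^2$. It satisfies the conjecture of Jones and Levy whenever
$\alpha$ is not integral over $\Zee[1/6]$.

For decomposable polynomials, Theorem \ref{thm:galois} still forces the
degree to grow at almost every step of every backward orbit.

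\begin{corollary}
\label{cor:growth}
Let $f$ be as in Theorem \ref{thm:galois}, and $e$ the smallest prime factor
of~$d$. If $a\in K$ is not periodic, then there exists $c>0$ such that we
have $[K(\beta):K]\ge c\cdot e^n$ for all $n\ge0$ and all
$\beta\in f^{-n}(a)$.
\end{corollary}
\begin{proof}
The orbits of a non-trivial normal subgroup of the transitive group $G$ all
have the same length, and this is a divisor of $d$ larger than 1.
So we have $[L_n:L_{n-1}]\ge e$ unless $\beta_{n-1}$ is one of the finitely
many exceptions in Theorem \ref{thm:galois}.
Each of these occurs at most once in a backward orbit of $a$.
\end{proof}

\noindent
Finally, let $S$ be a finite set of places of $K$ containing the archimedean
ones. A point $\beta\in\Kbar$ is \emph{$S$-integral} relative to
$\alpha\in K$ if no conjugate of $\beta$ has the same reduction in
$\mathbf{P}^1$ as $\alpha$ at a prime outside $S$.
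Sookdeo \cite[Conjecture 1.2]{Sookdeo} conjectured that for $\alpha$ with
infinite forward orbit, only finitely many iterated preimages of $a$ are
$S$-integral relative to $\alpha$. He proved this for eventually stable
pairs $(f,a)$; see \cite[Theorem 3.1]{JL}.

\begin{corollary}
\label{cor:sookdeo}
Sookdeo's conjecture holds for every $f$ as in Theorem \ref{thm:main} and
every $a\in K$.
\end{corollary}
\begin{proof}
For non-periodic $a$ this follows from Theorem \ref{thm:main}.
For periodic $a$, we argue as in the proof of \cite[Corollary 1.6]{JL}.
The iterated preimages of $a$ are the points of its cycle together with the
iterated preimages of finitely many non-periodic points, to which we apply
the first case over a finite extension of $K$.
\end{proof}

\begin{remark}
Our method does not settle the conjecture of Jones and Levy in general.
It gives no information if at each prime of residue characteristic larger
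than~$d$, either the reduction is potentially good or all cycles are
repelling. This includes monic polynomials with integral coefficients, as
well as all quadratic polynomials.
At a prime of the first kind, there is a single disc of each level, so the
discs cannot tell the points of a fiber apart.
At a prime of the second kind, there is no periodic disc from which to build
the chain in Lemma \ref{lemma:chain}.
\end{remark}

\end{document}
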